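\documentclass[11pt,letterpaper]{amsart}

\title[Scalar equations and Euler--Lagrange systems]{Scalar differential equations\\ and Euler--Lagrange systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N45, 58A15, 58E30, 53C42}
\keywords{inverse problem of the calculus of variations, equivalence problem, Monge--Amp\`ere systems, marginally outer trapped surfaces}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ta}{Theorem 2.4}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MA}{Monge--Amp\`ere }
\DeclareMathOperator{\tr}{tr}

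\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $F=0$ be a scalar partial differential equation of arbitrary order whose symbol is irreducible. We prove that it is locally equivalent to an Euler--Lagrange system, of any order and in any number of unknowns, if and only if $F$ has a variational multiplier. For non-degenerate equations of second order this becomes a criterion in terms of one $1$-form. It follows that the equation of marginally outer trapped surfaces is variational precisely when the initial data are totally umbilic. A hyperbolic equation in the plane shows that irreducibility is needed.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a system of differential equations $T=0$ is in Euler--Lagrange form if $T=E(L)$ for some Lagrangian $L$. By the classical theorem of Helmholtz, this holds locally exactly when the linearisation of $T$ is self-adjoint. That condition depends on how the system is written down. The inverse problem of the calculus of variations asks whether a given system can be \emph{brought into} Euler--Lagrange form, see the survey~\cite{An}.

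Most of the literature only allows the equations to be multiplied by an invertible matrix of functions, called a variational multiplier. In this form the problem was solved by Douglas~\cite{Do} for two ordinary differential equations of second order and by Fels~\cite{Fe} for one of fourth order. Anderson and Duchamp~\cite{AD2} solved it for quasilinear scalar equations of second order, and Bryant, Griffiths and Grossman~\cite{BGG} for \MA systems.

There are many other ways to rewrite an equation. One may introduce auxiliary unknowns, as in Hamilton's equations, or take functions of the derivatives as new dependent and independent variables. This freedom matters: every ordinary differential equation of even order is locally equivalent to a Hamiltonian system, whereas by~\cite{Fe} most equations of fourth order have no multiplier. For partial differential equations the unrestricted problem was studied, following Henneaux~\cite{He}, by Bridges, Hydon and Lawson~\cite{BHL}, Khavkine~\cite{Kh} and Druzhkov~\cite{Dr}. Their work shows that a Lagrangian equips the equation with a conserved presymplectic current, and that such a current yields a Lagrangian whose Euler--Lagrange equations are consequences of the given ones. This does not decide the problem, because the order of the current is not bounded and the new equations may have too many solutions. We know of no earlier solution for a general class of nonlinear partial differential equations.

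A prominent test case comes from general relativity. Let $(M,g)$ be a Riemannian manifold with a symmetric $2$-tensor $K$. A hypersurface with unit normal $\nu$ and mean curvature $H$ is \emph{marginally outer trapped} if
\begin{equation}\label{mots}
H+\tr K-K(\nu,\nu)=0.
\end{equation}
No variational principle is known for \eqref{mots} with general $K$, and its existence theory had to be built without one, see~\cite{AEM,Ei}. The stability operator is in general not self-adjoint~\cite{AMS}, but this only excludes \eqref{mots} as it is written.

Our starting point is an idea of Hungerb\"uhler and Mettler~\cite{HM}. They attach to the soliton equation of the mean curvature flow a differential form $\xi$, defined up to a factor, and a $1$-form $\rho$ with $\d\xi=\rho\wedge\xi$. A contact equivalence with a minimal hypersurface equation makes $\rho$ exact. Differentiation along the fibres then shows that the potential of $\rho$ lives on the base. We show that the same obstruction survives under all of the transformations mentioned above.

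\begin{definition}
An equation is \textit{variational} near a jet $z$ if, possibly after adjoining some unknowns which are subject to no equation, it is equivalent near $z$ to the Euler--Lagrange system of a Lagrangian of any order in any number of unknowns.
\end{definition}

Here an equivalence is a differential substitution which is invertible on the equations, see \S2.1. The free unknowns allow for gauge variables, such as the parametrisation of a hypersurface. Some invertibility must be required, since every equation $F=0$ is part of the Euler--Lagrange system of $vF$.

In \S2 we will pull a hypothetical Lagrangian back to the given equation. This produces a multiplier which is a differential operator, and we show that it can be replaced by a function. The outcome is the following.

\begin{ta}
A scalar partial differential equation $F=0$ whose symbol at $z$ is irreducible over $\R$ is variational near $z$ if and only if $\mu F=E(L)$ for some Lagrangian $L$ and some function $\mu$ with $\mu(z)\neq0$.
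\end{ta}

In three or more independent variables a generic symbol is irreducible. If the symbol involves all of the variables, then $\mu$ is determined by a $1$-form which generalises $\rho$ (Proposition~\ref{lee}), so that the criterion can be checked. In second order, the only non-degenerate variational equations with irreducible symbol are the \MA equations for which $\rho$ can be chosen closed (Theorem~\ref{second}). In particular \eqref{mots} is variational if and only if $K$ is a multiple of $g$ (Corollary~\ref{trapped}). Theorem~\ref{main} fails for hyperbolic equations in the plane, and we close with a counterexample.

All functions are smooth, all statements are local, and the number $n$ of independent variables is at least $2$.

\section{Equivalence of scalar equations and Euler--Lagrange systems}

\subsection{Differential substitutions}
Let $J$ be the space of infinite jets of maps $\R^n\to\R^m$, with coordinates $x^i,u^\alpha_I$ and total derivatives $D_i$. Fix $z\in J$ and let $\B$ be the ring of germs at $z$ of functions of finitely many coordinates. An \emph{operator} is a matrix whose entries are finite sums $\sum a_ID_I$. Its formal adjoint is denoted by $\dagger$. Let $\theta$ be the column of the forms $\d u^\alpha-\sum u^\alpha_i\d x^i$. Operators act on contact forms by Lie derivatives, and each contact $1$-form equals $P\theta$ for a unique row $P$. The linearisation $\ell_g$ of a function $g$ is defined by
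$$
\d g=\ell_g\theta+\sum D_ig\,\d x^i .
$$
The operator $\ell_{E(L)}$ is self-adjoint. Conversely, if $\ell_T$ is self-adjoint, then $T=E(L)$ for
\begin{equation}\label{homotopy}
L=\int_0^1(u-u^0)\cdot T[u^0+s(u-u^0)]\,\d s,
\end{equation}
where $u^0$ is a polynomial whose jet agrees with $z$ to sufficiently high order~\cite[\S5.4]{Ol}.

For a system $T=0$ we write $\I\subset\B$ for the ideal generated by the components of $T$ and their total derivatives, and we assume that $\I$ vanishes at $z$. The elements of $\I$ are the functions $PT$, and
\begin{equation}\label{ideal}
\d(PT)\equiv P\ell_T\theta \mod \I .
\end{equation}

A \emph{substitution} $\Phi:(J,z)\to(J',z')$ is the prolongation of formulas $x'=X$, $u'=U$, where $X$ and $U$ have components in $\B$ and $\jmath=\det(D_iX^k)$ does not vanish at $z$. The number $m$ may change. A substitution pulls back functions, operators and contact forms, so that $\Phi^*\theta'=\ell_\Phi\theta$ for an operator $\ell_\Phi$. A variation $\phi$ of $u$ moves the graph of $u'$ with vertical velocity $\ell_\Phi\phi$. Changing variables in the action integral therefore gives
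\begin{equation}\label{change}
E(\jmath\,\Phi^*L')=\ell_\Phi^\dagger\big(\jmath\,\Phi^*E(L')\big).
\end{equation}
The same change of variables shows that $\jmath\,\Phi^*P$ is self-adjoint whenever $P$ is.

Two systems are \emph{equivalent} if there are substitutions $\Phi:J\to J'$ and $\Psi:J'\to J$ with $\Phi^*\I'\subset\I$ and $\Psi^*\I\subset\I'$ which induce mutually inverse maps between $\B'/\I'$ and $\B/\I$. This is the usual Lie--B\"acklund equivalence. It includes contact transformations, reduction to first order and the elimination of auxiliary unknowns.

\subsection{Scalar equations}
Let $F=0$ be one equation of order $N\geq1$ for one unknown $u$, and put $\ell=\ell_F$. We assume that its symbol
$$
\sigma(\zeta)=\sum_{|I|=N}\frac{\partial F}{\partial u_I}\,\zeta^I
$$
is not zero at $z$. After a linear change of coordinates we have $x=(t,y)$ with $\sigma(\d t)\neq0$. Write $u_k=D_t^ku$. We call $x$, the functions $u_0,\ldots,u_{N-1}$ and all their $y$-derivatives the \emph{internal coordinates}. Dividing $F$ by a non-vanishing function does not change $\I$, and in this way we reach the \emph{solved form}
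$$
F=u_N-f,
$$
where $f$ is a function of the internal coordinates. The internal coordinates and the $D_IF$ together are coordinates on $J$. Hence $\B/\I$ is the ring of germs of functions on the zero set $\E$ of $\I$, and we identify it with the functions of the internal coordinates. If free unknowns are adjoined, their jets count as internal coordinates.

In solved form $\ell$ is monic of degree $N$ in $D_t$. Thus multiplication by $\ell$ raises the order of a non-zero operator by exactly $N$. Moreover every scalar operator can be written as $P+S\ell$, where $P$ is \emph{reduced}, that is, of degree less than $N$ in $D_t$. The same holds for $\ell^\dagger$.

\subsection{The linearisation of a variational equation}
In this subsection $F$ is in solved form and $\sigma$ is irreducible over $\R$ at $z$. The reducible forms of degree $N$ are a closed set, so $\sigma$ is irreducible near $z$.

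\begin{lemma}\label{symbol}
Let $\Delta,P,Q$ be scalar operators with coefficients in $\B/\I$ such that $\Delta\ell$ is self-adjoint and $P\Delta^\dagger=1+Q\ell$. Then
$$
\Delta=\mu+\ell^\dagger S,
$$
where $\mu$ is a function with $\mu(z)\neq0$ and $S$ is self-adjoint.
\end{lemma}

\begin{proof}
Write $\Delta^\dagger=P_1+S^\dagger\ell$ and $P=P_2+S_2\ell^\dagger$ with $P_1,P_2$ reduced. Since $\ell^\dagger\Delta^\dagger=\Delta\ell$, we obtain
$$
P_2P_1=1+Q_1\ell
$$
for some operator $Q_1$, on a neighbourhood of $z$ in $\E$ on which $\sigma$ is irreducible. On a dense open subset of this neighbourhood, each of $P_1,P_2,Q_1$ locally either vanishes or has constant order. There $P_1$ and $P_2$ are not zero, because $1+Q_1\ell\neq0$. If $Q_1\neq0$, then $\sigma$ divides the product of the symbols of $P_1$ and $P_2$. This is impossible, since $\sigma$ is prime and does not divide the symbol of a reduced operator. Hence $P_2P_1=1$ and both factors have order zero. By continuity this holds on the whole neighbourhood, so $P_1$ is a non-vanishing function $\mu$.

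The self-adjointness of $\Delta\ell$ now reads
$$
\mu\ell-\ell^\dagger\mu=\ell^\dagger(S^\dagger-S)\ell.
$$
The left side has order at most $N$, while the right side has order at least $2N$ unless $S^\dagger=S$.
\end{proof}

The relations \eqref{rel} in the next proof are of the kind used in~\cite{KKVV} to compare the linearisations of equivalent systems.

\begin{lemma}\label{approx}
If $F=0$ is variational near $z$, then there are a Lagrangian $L$ in the single unknown $u$ and a function $\mu$ with $\mu(z)\neq0$ such that
\begin{equation}\label{cong}
E(L)\equiv\mu F\mod\I^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ denote the adjoined free unknowns and let $\Phi,\Psi$ be an equivalence with the system $E(L')=0$. Separating $u$ from $v$, write
$$
\ell_\Phi=(\Gamma,\Gamma_1),\qquad \ell_\Psi=\begin{pmatrix}\Gamma'\\ \Gamma_1'\end{pmatrix}.
$$
Since $\Phi^*\I'\subset\I$, there is a column $C$ of operators with $\jmath\,\Phi^*E(L')=CF$. By \eqref{change}, the Lagrangian $L_0=\jmath\,\Phi^*L'$ has the Euler--Lagrange expression
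$$
E_u(L_0)=\Delta F,\qquad \Delta=\Gamma^\dagger C,
$$
with respect to $u$.

Now reduce all coefficients modulo the ideals and use $\Phi^*$ to identify the operators on the two sides. The square matrix $\Lambda=\jmath\,\ell_{E(L')}$ is self-adjoint. We claim that there are operators $C',Q,Q'$ with
\begin{equation}\label{rel}
\begin{gathered}
\Lambda\Gamma=C\ell,\qquad \Lambda\Gamma_1=0,\qquad \ell\Gamma'=C'\Lambda,\\
\Gamma'\Gamma=1+Q\ell,\qquad \Gamma\Gamma'+\Gamma_1\Gamma_1'=1+Q'\Lambda.
\end{gathered}
\end{equation}
The first line follows by applying \eqref{ideal} to $\jmath\,\Phi^*E(L')=CF$ and to $\Psi^*F\in\I'$. For the second line, note that $\Psi\circ\Phi$ changes each coordinate function by an element of $\I$. By \eqref{ideal} it thus changes each component of $\theta$, modulo $\I$, by an operator applied to $\d F$. The same argument applies to $\Phi\circ\Psi$.

It follows that $\Delta\ell=\Gamma^\dagger\Lambda\Gamma$ is self-adjoint. Put $Z=CC'-1-\Lambda Q'$. Then
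$$
Z\Lambda=C\ell\Gamma'-\Lambda(1+Q'\Lambda)=-\Lambda\Gamma_1\Gamma_1'=0.
$$
Taking adjoints gives $\Lambda Z^\dagger=0$. Hence $\ell\Gamma'Z^\dagger=C'\Lambda Z^\dagger=0$, and so $\Gamma'Z^\dagger=0$. For $P=\Gamma'C'^\dagger$ we find
$$
P\Delta^\dagger=\Gamma'(CC')^\dagger\Gamma=\Gamma'\big(1+Q'^\dagger\Lambda+Z^\dagger\big)\Gamma=1+\big(Q+\Gamma'Q'^\dagger C\big)\ell .
$$
Lemma~\ref{symbol} now gives $\Delta\equiv\mu+\ell^\dagger S$ modulo $\I$.

Lift $S$ to a self-adjoint operator with coefficients in $\B$. Then $E_u(\tfrac12F\cdot SF)\equiv\ell^\dagger SF$ modulo $\I^2$, so that $L=L_0-\tfrac12F\cdot SF$ satisfies $E_u(L)\equiv\mu F$ modulo $\I^2$. Finally replace $v$ by polynomials in $x$ whose jets agree with the base point to high order. This operation commutes with $E_u$ and yields \eqref{cong}.
\end{proof}

\subsection{Multipliers}
The error term in \eqref{cong} may have arbitrarily high order. We remove it with the help of Ostrogradsky's momenta.

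\begin{lemma}\label{exact}
Let $F$ be in solved form and let $\mu$ be a function of the internal coordinates with $\mu(z)\neq0$. If \eqref{cong} holds for some $L$, then $\mu F$ is an Euler--Lagrange expression.
\end{lemma}

\begin{proof}
Put $T=E(L)$. Modulo $\I$ we have $\ell_T=\mu\ell$. This operator is self-adjoint, so $N=2r$ is even.

We regard the $u_k$ as functions of $y$ and compute with forms in their variations $\delta u_k$, modulo total $y$-derivatives~\cite[\S5.4]{Ol}. The operators $\delta$ and $D_t$ commute. Every $1$-form is uniquely $\sum p_k\,\delta u_k$. Every $2$-form is uniquely
$$
\Omega=\frac12\sum_{j,k\geq0}\delta u_j\wedge\Omega_{jk}\,\delta u_k,\qquad \Omega_{kj}=-\Omega_{jk}^\dagger,
$$
where the $\Omega_{jk}$ are operators in the $y$-derivatives. A dot denotes the derivation induced by $D_t$ on $\E$.

Integration by parts gives a $1$-form $\vartheta$ with
\begin{equation}\label{first}
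\delta L=T\,\delta u+D_t\vartheta,
\end{equation}
and hence $D_t\delta\vartheta=\delta u\wedge\ell_T\delta u$. Let $\Omega$ be obtained from $\delta\vartheta$ by reducing the coefficients modulo $\I$, while all $\delta u_k$ are kept independent. Then $D_t\Omega=\delta u\wedge\mu\ell\,\delta u$. The $(j,k)$-entry of the left side is
$$
\dot\Omega_{jk}+\Omega_{j-1,k}+\Omega_{j,k-1},
$$
where terms with a negative index are zero. On the right side the entries with $j+k>N$ vanish and the $(0,N)$-entry is $\mu$. Suppose that the largest value $s$ of $j+k$ with $\Omega_{jk}\neq0$ were at least $N$. The entries with $j+k=s+1$ would give successively $\Omega_{0,s}=0$, $\Omega_{1,s-1}=0$ and so on, which is a contradiction. Therefore
\begin{equation}\label{triangle}
\Omega_{jk}=0\quad\text{for } j+k\geq N,\qquad \Omega_{0,N-1}=\mu.
\end{equation}

Next pull $L$ and $\vartheta$ back to $\E$, where they become expressions $\bar L$ and $\bar\vartheta$ in $u_0,\ldots,u_{N-1}$. By \eqref{first} we have $\delta\bar L=\dot{\bar\vartheta}$. By \eqref{triangle} the form $\Omega$ contains no $\delta u_k$ with $k\geq N$, so $\delta\bar\vartheta=\Omega$. Also by \eqref{triangle}, $\Omega_{jk}=0$ whenever $j,k\geq r$. This is the Helmholtz condition for the coefficients of $\delta u_r,\ldots,\delta u_{N-1}$ in $\bar\vartheta$, with $t$ and $u_0,\ldots,u_{r-1}$ as parameters. Formula \eqref{homotopy} thus provides a function $G$ on $\E$ with
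$$
\bar\vartheta-\delta G=\sum_{k<r}p_k\,\delta u_k .
$$
The function $L_1=\bar L-\dot G$ satisfies
\begin{equation}\label{momenta}
\delta L_1=\sum_{k<r}\big(\dot p_k\,\delta u_k+p_k\,\delta u_{k+1}\big).
\end{equation}

Since $\Omega=\sum_{k<r}\delta p_k\wedge\delta u_k$ and $N-1\geq r$, the linearisation of $p_k$ with respect to $u_{N-1}$ is $-\Omega_{k,N-1}$. By \eqref{triangle} it equals $-\mu$ for $k=0$ and vanishes for $k\geq1$. Regard $L_1$ and the $p_k$ as functions on $J$ which depend only on the internal coordinates. As $D_tu_{N-1}=f+F$, we get
$$
D_tp_0=\dot p_0-\mu F,\qquad D_tp_k=\dot p_k\quad(k\geq1).
$$
Thus \eqref{momenta} becomes $\delta L_1=\mu F\,\delta u+D_t\big(\sum p_k\,\delta u_k\big)$, which says that $E(L_1)=\mu F$.
\end{proof}

\begin{theorem}\label{main}
A scalar partial differential equation $F=0$ whose symbol at $z$ is irreducible over $\R$ is variational near $z$ if and only if $\mu F=E(L)$ for some Lagrangian $L$ and some function $\mu$ with $\mu(z)\neq0$.
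\end{theorem}

\begin{proof}
If $\mu F=E(L)$, then $F$ and $E(L)$ generate the same ideal. For the converse we may assume that $F$ is in solved form. In \eqref{cong} only the class of $\mu$ modulo $\I$ matters, so Lemmas~\ref{approx} and~\ref{exact} apply in turn.
\end{proof}

The proof shows that in solved form $\mu$ can be taken to be a function of the internal coordinates. It remains to find this function. Suppose that the polynomials $\sigma^i=\partial\sigma/\partial\zeta_i$ are linearly independent at $z$, and put $\sigma'=\sum_{|I|=N-1}(\partial F/\partial u_I)\,\zeta^I$. Then the linear system
\begin{equation}\label{leeform}
\sum\varrho_i\,\sigma^i=\sum D_i\sigma^i-2\sigma'
\end{equation}
has at most one solution on $\E$. If it has one, we call $\varrho=\sum\varrho_i\,\d x^i$ the \emph{Lee form} of $F$. Its coefficients have order at most $N+1$.

\begin{proposition}\label{lee}
Let the $\sigma^i$ be linearly independent at $z$ and suppose that $\mu F=E(L)$ with $\mu(z)\neq0$. Then the Lee form exists, and $\varrho_i=-D_i\log|\mu|$ on $\E$. This determines $\mu|_\E$ up to a constant factor. If $\varrho$ has order at most $k+1$, then $\mu|_\E$ has order at most $k$.
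\end{proposition}

\begin{proof}
On $\E$ the operator $\mu\ell$ is self-adjoint, so $N$ is even. Its terms of order $N-1$ give $\sum D_i(\mu\sigma^i)=2\mu\sigma'$, which is \eqref{leeform} for $\varrho_i=-D_i\log|\mu|$. A $y$-derivative of an internal jet coordinate is again an internal coordinate. Hence, if $w$ depends on an internal jet coordinate of order $j$ and on none of higher order, then each total $y$-derivative of $w$ has order exactly $j+1$. This proves the bound on the order. It also shows that a function on $\E$ whose total derivatives vanish depends only on $x$, and is therefore constant.
\end{proof}

\begin{remark}
Let $F$ be in solved form, with irreducible symbol and independent $\sigma^i$. We have shown that $F=0$ is variational if and only if the following three conditions hold: the system \eqref{leeform} is solvable, $\varrho_i=D_iw$ for a function $w$ of the internal coordinates of order at most $N$, and $e^{-w}F$ has self-adjoint linearisation.
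\end{remark}

\subsection{Equations of second order}
We recall some facts from~\cite[Chapter~1]{BGG}. An $n$-form $\varphi$ on the space $J^1$ of $1$-jets of functions defines a function $F_\varphi$ of second order by
$$
(j^1u)^*\varphi=F_\varphi[u]\,\d x^1\wedge\cdots\wedge\d x^n.
$$
The functions so obtained are exactly the linear combinations of $1$ and the minors of the Hessian, with coefficients on $J^1$. The equations $F_\varphi=0$ are the \emph{\MA equations}. One can always choose $\varphi$ \emph{primitive}, meaning that $\varphi\wedge\d\theta\equiv0$ modulo $\theta$, and then $\xi=\theta\wedge\varphi$ is determined by $F_\varphi$. For primitive $\varphi$, the form $\xi$ is closed if and only if locally $F_\varphi=E(F_\lambda)$ for an $n$-form $\lambda$. In that case $\xi$ is the Poincar\'e--Cartan form of $\lambda$.

\begin{theorem}\label{second}
Let $F=0$ be a scalar equation of second order with non-degenerate symbol at $z$. If $n=2$, assume that it is elliptic.
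\begin{enumerate}
\item If the equation is variational near $z$, then $F$ is a non-vanishing multiple of some $F_\varphi$.
\item If $F=F_\varphi$ with $\varphi$ primitive, then the equation is variational near $z$ if and only if $\d\xi=\rho\wedge\xi$ for a closed $1$-form $\rho$ on $J^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The symbol is irreducible and the $\sigma^i$ are independent. Suppose that the equation is variational. By Theorem~\ref{main} and Proposition~\ref{lee} there is an Euler--Lagrange expression $T=\mu\,(u_{tt}-f)$, where $\mu$ is a non-vanishing function of the internal coordinates of order at most $2$.

That such a $T$ is of \MA type is classical, see~\cite{AD1}, and the argument is short. Fix a point of $J^1$ and let $T^{(k)}$ be the $k$-th derivative of $T$ with respect to the Hessian. In the Helmholtz condition $\sum_jD_j(\partial T/\partial u_{ij})=\partial T/\partial u_i$, the terms of third order give $T^{(2)}(\zeta^2,\zeta\zeta')=0$ for all covectors $\zeta,\zeta'$. Hence $T^{(k)}(\zeta_1^2,\ldots,\zeta_k^2)$ does not change when a multiple of one $\zeta_i$ is added to another. By the first fundamental theorem for $SL(k)$, it is a quadratic form in $\zeta_1\wedge\cdots\wedge\zeta_k$. So $T^{(k)}$ vanishes for $k>n$ and is otherwise the polarisation of a combination of $k\times k$ minors. This proves (1).

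Now let $F=F_\varphi$. Then $F=a\,(u_{tt}-f)$, where $a$ does not depend on $u_{tt}$, and so $T=(\mu/a)F$ with $\mu/a$ a function of the internal coordinates. The cofactor matrix of a minor of the Hessian is divergence free, so the Lee form of $F$ has order at most $2$. By Proposition~\ref{lee} we get $\mu/a=\pm e^{-w}$ for a function $w$ on $J^1$. The Lagrangian \eqref{homotopy} for $T$ is again a combination of minors, and thus of the form $F_\lambda$. Consequently $e^{-w}\xi$ is closed, that is, $\d\xi=\d w\wedge\xi$.

Conversely, if $\rho=\d w$, then $e^{-w}\xi$ is closed and $e^{-w}F$ is an Euler--Lagrange expression.
\end{proof}

\begin{remark}
The condition in (2) is the one found in~\cite[Theorem~1.2]{BGG} for Lagrangians which are $n$-forms on the given contact manifold. The new statement is that no other Lagrangian can do better.
\end{remark}

\subsection{Marginally trapped hypersurfaces}
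Let $(M,g)$ be an oriented Riemannian manifold of dimension $n+1\geq3$ and let $h$ be a function on its unit tangent bundle $U$. We consider the equation
\begin{equation}\label{pmc}
H=h(\nu)
\end{equation}
for hypersurfaces $\Sigma$, where $H=\operatorname{div}_\Sigma\nu$. The following computation extends the one in~\cite{HM}, where $h$ is linear on the fibres.

\begin{theorem}\label{prescribed}
Equation \eqref{pmc} is variational near a jet with normal $\nu_0$ if and only if there are functions $b,w$ on $M$ such that $h(\nu)=b+\d w(\nu)$ for all $\nu\in U$ near $\nu_0$.
\end{theorem}

\begin{proof}
On the bundle of oriented orthonormal frames $(e_0,\ldots,e_n)$ let $\omega_i$ be the tautological forms and $\omega_{ik}$ the connection forms, so that $\d\omega_i=-\sum\omega_{ik}\wedge\omega_k$. We project to $U$ by $e_0$ and let the index $a$ run from $1$ to $n$. The forms $\omega_0$,
$$
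\omega=\omega_1\wedge\cdots\wedge\omega_n,\qquad 
\eta=\sum_a\omega_1\wedge\cdots\wedge\omega_{a-1}\wedge\omega_{a0}\wedge\omega_{a+1}\wedge\cdots\wedge\omega_n
$$
descend to $U$, and $\d\omega=\omega_0\wedge\eta$. On the lift of a hypersurface by its normal we have $\omega_0=0$ and $\eta=H\omega$. Writing hypersurfaces as graphs identifies a neighbourhood of $\nu_0$ with an open subset of $J^1$, on which $\omega_0$ is a multiple of $\theta$. Thus \eqref{pmc} is the elliptic \MA equation of the primitive form $\varphi=\eta-h\omega$. The condition in Theorem~\ref{second} is not affected by a rescaling of $\xi$, so we may take
$$
\xi=\omega_0\wedge\varphi=\d\omega-h\,\omega_0\wedge\omega.
$$

Let $h_a$ be the derivative of $h$ along the fibre of $U$ in the direction $e_a$. Then
$$
\d\xi=-\sum_ah_a\,\omega_{a0}\wedge\omega_0\wedge\omega,\qquad \omega_a\wedge\xi=-\omega_{a0}\wedge\omega_0\wedge\omega .
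$$
Suppose that $\d\xi=\rho\wedge\xi$. Since $n\geq2$, a component of $\rho$ along $\omega_{a0}$ would produce terms in $\rho\wedge\xi$ with two connection forms, and $\d\xi$ has no such terms. The solutions are therefore exactly
$$
\rho=\lambda\,\omega_0+\sum_ah_a\,\omega_a
$$
with an arbitrary function $\lambda$. If one of them equals $\d w$, then $w$ is locally constant on the fibres of $U$ and $\d w(e_a)=h_a$. This means that $h(\nu)-\d w(\nu)$ is locally constant on the fibres. Conversely, if $h(\nu)=b+\d w(\nu)$, then $\d w$ is one of the solutions. The claim follows from Theorem~\ref{second}.
\end{proof}

In the variational case the functional is the familiar one,
$$
\int_\Sigma e^{-w}\,\d A-\int_\Omega b\,e^{-w}\,\d V,
$$
where $\Omega$ is the region bounded by $\Sigma$.

\begin{corollary}\label{trapped}
Let $\dim M\geq3$. The equation \eqref{mots} of marginally outer trapped surfaces is variational near a jet over $p\in M$ if and only if $K$ is a multiple of $g$ near $p$.
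\end{corollary}

\begin{proof}
Here $h(\nu)=K(\nu,\nu)-\tr K$. If this agrees with an affine function of $\nu$ on an open subset of a unit sphere, then it does so on the whole sphere by analyticity. Taking even parts shows that $K(\nu,\nu)$ is constant on that sphere. The converse is immediate from Theorem~\ref{prescribed}.
\end{proof}

\begin{remark}
Jang's equation is \eqref{mots} for graphs in $M\times\R$, with $K$ pulled back from $M$, see~\cite{AEM}. This tensor vanishes in the direction of $\R$, so Jang's equation is variational only where $K$ vanishes identically. Similarly, the soliton equation of~\cite{HM} is variational in the present sense only where its vector field is locally a gradient.
\end{remark}

\subsection{Reducible symbols}
Theorem~\ref{main} does not extend to hyperbolic equations in the plane, because of the classical transformation of Laplace. Consider
\begin{equation}\label{laplace}
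u_{xy}-xu_x-e^{xy}u=0.
\end{equation}
Its Lee form $\varrho=2x\,\d y$ is not closed, so by Proposition~\ref{lee} it has no multiplier of any order. On the other hand, the substitutions $v=e^{-xy}u_x$ and $u=v_y$ form an equivalence between \eqref{laplace} and
$$
v_{xy}-e^{xy}v=0,
$$
which is the Euler--Lagrange equation of $-\frac12(v_xv_y+e^{xy}v^2)$. The operator $\Delta$ of Lemma~\ref{approx} has order two in this example.

Irreducibility was used only in Lemma~\ref{symbol}. For a reducible symbol one would have to control all invertible operators of this kind, and we have not done so. Our results also do not cover variational principles which need non-local variables such as potentials, since passing to a potential is not an equivalence.

\begin{thebibliography}{99}

\bibitem{An} I.~M. Anderson, \emph{Aspects of the inverse problem to the calculus of variations}, Arch. Math. (Brno) \textbf{24} (1988), 181--202.

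\bibitem{AD1} I.~M. Anderson and T.~Duchamp, \emph{On the existence of global variational principles}, Amer. J. Math. \textbf{102} (1980), 781--868.

\bibitem{AD2} I.~M. Anderson and T.~Duchamp, \emph{Variational principles for second-order quasi-linear scalar equations}, J. Differential Equations \textbf{51} (1984), 1--47.

\bibitem{AEM} L.~Andersson, M.~Eichmair and J.~Metzger, \emph{Jang's equation and its applications to marginally trapped surfaces}, Contemp. Math. \textbf{554} (2011), 13--45.

\bibitem{AMS} L.~Andersson, M.~Mars and W.~Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. \textbf{12} (2008), 853--888.

\bibitem{BHL} T.~J. Bridges, P.~E. Hydon and J.~K. Lawson, \emph{Multisymplectic structures and the variational bicomplex}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 159--178.

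\bibitem{BGG} R.~Bryant, P.~Griffiths and D.~Grossman, \emph{Exterior differential systems and Euler--Lagrange partial differential equations}, University of Chicago Press, 2003.

\bibitem{Do} J.~Douglas, \emph{Solution of the inverse problem of the calculus of variations}, Trans. Amer. Math. Soc. \textbf{50} (1941), 71--128.

\bibitem{Dr} K.~Druzhkov, \emph{Lagrangian formalism and the intrinsic geometry of PDEs}, J. Geom. Phys. \textbf{189} (2023), 104848.

\bibitem{Ei} M.~Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. \textbf{83} (2009), 551--583.

\bibitem{Fe} M.~E. Fels, \emph{The inverse problem of the calculus of variations for scalar fourth-order ordinary differential equations}, Trans. Amer. Math. Soc. \textbf{348} (1996), 5007--5029.

\bibitem{He} M.~Henneaux, \emph{Equations of motion, commutation relations and ambiguities in the Lagrangian formalism}, Ann. Physics \textbf{140} (1982), 45--64.

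\bibitem{HM} N.~Hungerb\"uhler and T.~Mettler, \emph{Soliton solutions of the mean curvature flow and minimal hypersurfaces}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2117--2126.

\bibitem{KKVV} P.~Kersten, I.~S. Krasil'shchik, A.~M. Verbovetsky and R.~Vitolo, \emph{Hamiltonian structures for general PDEs}, Abel Symp. \textbf{5}, Springer, 2009, 187--198.

\bibitem{Kh} I.~Khavkine, \emph{Presymplectic current and the inverse problem of the calculus of variations}, J. Math. Phys. \textbf{54} (2013), 111502.

\bibitem{Ol} P.~J. Olver, \emph{Applications of Lie groups to differential equations}, second edition, Springer, 1993.

\end{thebibliography}

\end{document}
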